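\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline\Omega}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp Equivalence of Free-Energy and Force Convergence in Phase-Field Molecular Solvation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Li, and Lu showed that, in a phase-field model of molecular solvation, convergence of the free energy implies weak convergence of the forces. We prove that the forces converge in the dual Lipschitz norm, and we prove the converse. For the van der Waals--Cahn--Hilliard functional in $\R^n$, with limiting perimeter $P$ and energy excess $\delta$, the asymptotic force error lies between $(n-3)\delta+\delta^2/(P+\delta)$ and $(n-1)\delta+\sqrt{\delta^2+2P\delta}$. Every nonnegative value in this range occurs. Thus energy convergence, weak force convergence, and norm force convergence are equivalent if $n\ge3$, while the converse fails in the plane. We also identify all limits of stress tensors of bounded energy. For the solvation functional with Poisson--Boltzmann electrostatics and Lennard-Jones interactions, the free energy converges if and only if its individual forces do. The total force detects every loss of energy except a concentration at the atoms, and this exception does occur.
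\end{abstract}

\section{Introduction}

This paper determines when, and how strongly, the forces in a phase-field model of molecular solvation approach their sharp-interface limit. We begin by recalling the model. We then summarize the results and compare them with earlier work. Precise hypotheses and definitions follow in Section~\ref{s:main}.

\subsection{The Phase-Field Model and Its Sharp-Interface Limit}

A molecule with atoms at $x_1,\dots,x_N$ lies in a region $\Om\subset\R^3$. A phase field $\phi$ is close to $1$ in the solute and close to $0$ in the solvent. For $\xi>0$, its van der Waals--Cahn--Hilliard energy is
\[
E_\xi[\phi]=\int_\Om e_\xi(\phi)\,dx,\qquad
e_\xi(\phi)=\frac\xi2|\nabla\phi|^2+\frac1\xi W(\phi),\qquad W(t)=18t^2(1-t)^2,
\]
and its solvation free energy \cite{LiLiu,DLL} is
\[
F_\xi[\phi]=P_0\int_\Om\phi^2dx+\gamma_0E_\xi[\phi]+\rho_0\int_\Om(\phi-1)^2U\,dx+F_{\rm ele}[\phi].
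\]
The constants $P_0$, $\gamma_0$, $\rho_0$ are the pressure, surface tension, and solvent density. The solute-solvent potential $U$ is typically a sum of Lennard-Jones potentials centered at the atoms. The electrostatic energy is
\[
F_{\rm ele}[\phi]=-\min_{u\in\psi_\infty+H^1_0(\Om)}\int_\Om\Big[\frac{\ve(\phi)}2|\nabla u|^2-\rho u+(\phi-1)^2B(u)\Big]dx,
\]
where $\ve$ is the dielectric coefficient, $\rho$ the solute charge density, and $B$ the ionic term. The minimizer $\psi_\phi$ solves the Poisson--Boltzmann equation. In the sharp-interface model \cite{DSM,DLL}, a solute region $G$ of finite perimeter $P_\Om(G)$ has the free energy
\[
F_0[\chi_G]=P_0|G|+\gamma_0P_\Om(G)+\rho_0\int_{\Om\setminus G}U\,dx+F_{\rm ele}[\chi_G].
\]

Dai, Li, and Lu \cite{DLL} proved that $F_\xi$ $\Gamma$-converges to $F_0$, and they established the following force convergence \cite[Theorems 2.3 and 2.4]{DLL}. Suppose that $\xi_k\searrow0$, $\phi_k\to\chi_G$ a.e., $\overline G\subset\Om$, and $F_{\xi_k}[\phi_k]\to F_0[\chi_G]<\infty$. Then each of the four parts of the force converges when tested against a fixed field in $C^1_c(\Om,\R^3)$. For the van der Waals force the support of the field must avoid the atoms. The statement for $E_\xi$ alone holds in every dimension.

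\subsection{Main Results and Connections to Existing Studies}

We remove the hypothesis of energy convergence and measure the force error by the excess of energy. We obtain the following results.
\begin{enumerate}
\item[(1)] \emph{The exact relation between energy and force.} For $E_\xi$ in dimension $n\ge3$, let $P=P_\Om(G)$ and $\delta=\limsup_kE_{\xi_k}[\phi_k]-P$. Then
\[
(n-3)\delta+\frac{\delta^2}{P+\delta}\ \le\ \text{weak force error}\ \le\ \text{norm force error}\ \le\ (n-1)\delta+\sqrt{\delta^2+2P\delta},
\]
the norm being dual to the Lipschitz norm (Theorem~\ref{t:CH}). In every dimension, and for every $G$ with $P>0$, all nonnegative values between the bounds are attained (Theorem~\ref{t:sharp}). For smooth $G$ the estimate also holds at fixed $\xi$, with an explicit remainder (Theorem~\ref{t:rate}).

\item[(2)] \emph{All limits of stresses.} When the energy is merely bounded, the possible limits are described by the positivity of a single matrix-valued measure (Theorem~\ref{t:limits}).

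\item[(3)] \emph{The solvation model.} Convergence of the free energy is equivalent to weak convergence of the individual forces, and also to their norm convergence. The supports of the test fields are unrestricted (Theorem~\ref{t:solv}). For the total force the equivalence holds away from the atoms, and can fail at them (Theorem~\ref{t:total}).
\end{enumerate}

That energy convergence implies weak convergence of the surface stress goes back to Reshetnyak \cite{Res} and Luckhaus and Modica \cite{LM}. Later work treats second variations \cite{Le}, test fields without compact support \cite{LeS}, several phases \cite{LaS}, and heterogeneous potentials \cite{GMS}. These results assume energy convergence and concern a fixed test field. A second line of work replaces energy convergence by a bound on the chemical potential and obtains an integral varifold in the limit \cite{HT,RS,NW}. Freguglia and Inversi \cite{FI} recently extended the theorem of R\"oger and Sch\"atzle \cite{RS} to all dimensions. We assume no such bound, and our limits need not be varifolds. Quantitative comparisons with a smooth interface are available through the relative entropy method \cite{FLS,HL,AFM}. To our knowledge, the norm convergence, the converse, and the sharp bounds are new.

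Several of our tools are borrowed. The upper bound compares the stress with an extension of the normal field, as in \cite{JS,FLS}. The integration by parts that removes second derivatives of the test field occurs in \cite{FLS}. We combine it with an optimal pointwise matrix inequality. The lower bound starts from the classical Pohozaev test with a dilation; see \cite{Ali}. A dilation alone does not suffice, and we correct it by a compression across the interface. The extremal sequences use the truncated logarithm familiar from planar capacity theory. The continuity of the electrostatics is quoted from \cite{DLL}.

\subsection{Organization of the Paper}

Section~\ref{s:main} contains the assumptions, the definition of the forces, and the theorems. Sections~\ref{s:upper} and~\ref{s:lower} prove the upper and lower bounds for $E_\xi$. Section~\ref{s:sharp} proves their optimality and describes the limits of stresses. Section~\ref{s:solv} treats the solvation functional.

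\section{Main Theorems}\label{s:main}

\subsection{Assumptions}

All the asymptotic statements concern the following setting.
\begin{enumerate}
\item[(S)] The set $\Om\subset\R^n$, $n\ge2$, is nonempty, bounded, and open. The set $G\subseteq\Om$ is measurable, with $P:=P_\Om(G)<\infty$. Moreover, $\xi_k\searrow0$, $\phi_k\in H^1(\Om)\cap L^4(\Om)$, and $\phi_k\to\chi_G$ in measure.
\end{enumerate}
We write $\sigma$ for the restriction of $\cH^{n-1}$ to $\partial^*G\cap\Om$, and $\nu$ for the outer unit normal. We abbreviate $E_k=E_{\xi_k}[\phi_k]$ and $e_k=e_{\xi_k}(\phi_k)$.

For the solvation functional we take $n=3$ and $\xi_1<1$, and we adopt the hypotheses of \cite{DLL}:
\begin{enumerate}
\item[(A1)] $\Om$ is connected with $C^2$ boundary, and $x_1,\dots,x_N\in\Om$ are distinct. Also $P_0,\gamma_0,\rho_0>0$, $\rho\in H^1(\Om)\cap L^\infty(\Om)$, and $\psi_\infty\in W^{2,\infty}(\Om)$.
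\item[(A2)] $U$ is $C^1$ away from the atoms and bounded below. It tends to $+\infty$ at each atom and to $0$ at infinity. Its integral over any set of positive lower density at an atom is $+\infty$.
\item[(A3)] $\ve\in C^1(\R)$ is monotone, and equals two distinct positive constants on $(-\infty,0]$ and $[1,\infty)$.
\item[(A4)] $B\in C^2(\R)$ is strictly convex, $\min B=B(0)=0$, and $B'(\pm\infty)=\pm\infty$.
\end{enumerate}
We fix a splitting $U=\sum_iU_i$ with $U_i\in C^1(\R^3\setminus\{x_i\})$; a partition of unity always provides one. The next hypothesis is used only where it is mentioned.
\begin{enumerate}
\item[(A5)] There are constants $3<\alpha_1\le\alpha_2$ such that, near each $x_i$,
\[
\alpha_1U_i\le-(x-x_i)\cdot\nabla U_i\le|x-x_i||\nabla U_i|\le\alpha_2U_i.
\]
\end{enumerate}
Lennard-Jones potentials satisfy (A5) with $\alpha_1=12$ and any $\alpha_2>12$.

\subsection{Definition of Force}

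For a matrix $A$, let $\|A\|$ be its operator norm and $\|A\|_1$ the sum of its singular values. Thus $|A:A'|\le\|A\|_1\|A'\|$. We use the conventions $(\nabla V)_{ij}=\partial_jV_i$ and $\|\nabla V\|_\infty=\sup_x\|\nabla V(x)\|$.

A force is a linear functional on $C^1(\R^n,\R^n)$. Forces converge \emph{weakly} if they converge on each field $V$. They converge \emph{in norm} if they converge with respect to
\[
\|f\|_*=\sup_{V\in\cV}\langle f,V\rangle,\qquad
\cV=\big\{V\in C^1(\R^n,\R^n):\|\nabla V\|_\infty\le1,\ \sup\nolimits_\Om|V|\le\operatorname{diam}\Om\big\}.
\]
For an integrable matrix field $A$, set $\langle\Div A,V\rangle=-\int_\Om A:\nabla V\,dx$. Then
\begin{equation}\label{DivA}
\|\Div A\|_*\le\int_\Om\|A\|_1\,dx .
\end{equation}
If $A$ is symmetric and positive semidefinite, equality is attained at $V=x_0-x$, where $x_0\in\Om$.

The surface stresses and surface forces are
\begin{align*}
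T_\xi(\phi)&=e_\xi(\phi)I-\xi\nabla\phi\otimes\nabla\phi,& g_\xi(\phi)&=\Div T_\xi(\phi),\\
T_0&=I-\nu\otimes\nu,& \langle g_0,V\rangle&=-\int T_0:\nabla V\,d\sigma.
\end{align*}
We put $T_k=T_{\xi_k}(\phi_k)$ and $g_k=g_{\xi_k}(\phi_k)$. For smooth data and $V\in C_c^1(\Om,\R^n)$, these forces are $[-\xi\Delta\phi+W'(\phi)/\xi]\nabla\phi$ and the mean curvature vector of $\partial G$. For general $V$ they also include the traction on $\partial\Om$.

The remaining forces of the solvation model are
\begin{align*}
f_{\rm vol}(\phi)&=\Div(P_0\phi^2I),\\
\langle f_{\rm ele}(\phi),V\rangle&=\langle\Div T_{\rm ele}(\phi),V\rangle+\int_\Om\rho\nabla\psi_\phi\cdot V\,dx,\\
\langle f_{\rm vdW}(\phi),V\rangle&=-\rho_0\int_\Om(\phi-1)^2K_V\,dx,
\end{align*}
where
\begin{align*}
T_{\rm ele}(\phi)&=\ve(\phi)\nabla\psi_\phi\otimes\nabla\psi_\phi-\Big[\frac{\ve(\phi)}2|\nabla\psi_\phi|^2+(\phi-1)^2B(\psi_\phi)\Big]I,\\
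K_V&=U\dv V+\sum_i\nabla U_i\cdot(V-V(x_i)).
\end{align*}
The van der Waals force is the negative variation of the interaction energy when the flow of $V$ carries both the solvent and the atoms. It is defined whenever $V$ is constant near each atom. Under (A5) it is defined for every $V$, provided the interaction energy is finite. On the test fields used in \cite{DLL}, all these definitions agree with the ones given there.

A superscript $k$ or $0$ means evaluation at $\phi_k$ or $\chi_G$. We set $f^k_{\rm sur}=\gamma_0g_k$ and $f^0_{\rm sur}=\gamma_0g_0$. The total forces $f^k$ and $f^0$ are the sums of the four parts.

\subsection{Theorems for the Solvation Functional}

Throughout, $t^2/(c+t)$ means $0$ when $t=0$ and $\infty$ when $t=\infty$.

\begin{theorem}[Equivalence of free-energy and force convergence]\label{t:solv}
Assume {\rm(S)} and {\rm(A1)--(A4)}, and that $F_0[\chi_G]$ and each $F_{\xi_k}[\phi_k]$ are finite.
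\begin{enumerate}
\item[\rm(1)] If $F_{\xi_k}[\phi_k]\to F_0[\chi_G]$, then the volume, surface, and electrostatic forces converge in norm. For each $r>0$, the van der Waals forces converge uniformly over the fields in $\cV$ that are constant on each ball $B_r(x_i)$.
\item[\rm(2)] Assume also {\rm(A5)}. Let $\Delta=\limsup_kF_{\xi_k}[\phi_k]-F_0[\chi_G]$, and let $\mathcal E_k$ be the sum of the four errors $\|f^k_\bullet-f^0_\bullet\|_*$. Then
\begin{equation}\label{solvbound}
\min\{1,\alpha_1-3\}\frac{\Delta^2}{\gamma_0P+\Delta}\le\limsup_{k\to\infty}\mathcal E_k\le(\alpha_2+3)\Delta+\sqrt{\Delta^2+2\gamma_0P\Delta}.
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $F_{\xi_k}[\phi_k]\to F_0[\chi_G]$;
\item[\rm(b)] all four forces converge in norm;
\item[\rm(c)] the surface and van der Waals forces converge weakly.
\end{enumerate}
\end{enumerate}
\end{theorem}

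One would like to use only the total force in (c). The next theorem shows how far this is possible.

\begin{theorem}[The total force]\label{t:total}
\
\begin{enumerate}
\item[\rm(1)] Assume {\rm(S)}, {\rm(A1)--(A4)}, $F_0[\chi_G]<\infty$, and $\sup_kF_{\xi_k}[\phi_k]<\infty$. Then $\langle f^k-f^0,V\rangle\to0$ for every $V$ that is constant near each atom if and only if
\[
\int_\Om\zeta e_k\,dx\to\int\zeta\,d\sigma\quad\text{for every }\zeta\in C(\oO)\text{ that vanishes at the atoms}.
\]
\item[\rm(2)] Assume {\rm(A1)--(A4)} with $N=1$ and $U$ a Lennard-Jones potential. Let $G$ be a smooth open set with $x_1\in G$ and $\overline G\subset\Om$. There is a sequence as in {\rm(S)}, of bounded free energy, such that
\[
\|f^k-f^0\|_*\to0\qquad\text{but}\qquad\liminf_{k\to\infty}F_{\xi_k}[\phi_k]>F_0[\chi_G].
\]
\end{enumerate}
\end{theorem}

\subsection{Theorems for the van der Waals--Cahn--Hilliard Functional}

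Define
\[
D_-(\delta)=(n-3)\delta+\frac{\delta^2}{P+\delta},\qquad
D_+(\delta)=(n-1)\delta+\sqrt{\delta^2+2P\delta},
\]
with $D_+(\infty)=\infty$, and with $D_-(\infty)=\infty$ if $n\ge3$. The weak and norm errors of the force are
\[
d_{\rm w}=\sup_{V\in\cV}\limsup_{k\to\infty}|\langle g_k-g_0,V\rangle|,\qquad
d_*=\limsup_{k\to\infty}\|g_k-g_0\|_*.
\]

\begin{theorem}[Two-sided estimate]\label{t:CH}
Assume {\rm(S)}, and let $\delta=\limsup_kE_k-P$. Then $\delta\in[0,\infty]$ and $d_{\rm w}\le d_*\le D_+(\delta)$. If $n\ge3$, then
\[
D_-(\delta)\le d_{\rm w}\le d_*\le D_+(\delta).
\]
In particular, for $n\ge3$, the convergence $E_k\to P$, the weak convergence $g_k\to g_0$, and the norm convergence $g_k\to g_0$ are equivalent.
\end{theorem}

\begin{theorem}[Optimality]\label{t:sharp}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, let $0<P=P_\Om(G)<\infty$, and let $\xi_k\searrow0$. If $\delta,d\in[0,\infty)$ satisfy $D_-(\delta)\le d\le D_+(\delta)$, then there is a sequence as in {\rm(S)} with
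\[
E_k\to P+\delta,\qquad\|g_k-g_0\|_*\to d,\qquad d_{\rm w}=d.
\]
\end{theorem}

For $n=2$ we have $D_-\le0$, so the forces may converge in norm with any finite energy excess. The physical dimension $n=3$ is the borderline case: the smallest force error is then quadratic in a small excess. The Lipschitz norm cannot be replaced by a H\"older norm; see Remark~\ref{r:holder}.

\begin{theorem}[Estimate at fixed $\xi$]\label{t:rate}
Let $\Om\subset\R^n$ be bounded and open, and let $G\ne\emptyset$ be open with $C^2$ boundary and $\overline G\subset\Om$. There is $C=C(G,\Om)$ such that, for all $\xi>0$ and $\phi\in H^1(\Om)\cap L^4(\Om)$, with $\delta=(E_\xi[\phi]-P)_+$,
\[
D_-(\delta)-C(1+\delta)\|\phi-\chi_G\|_{L^1}^{1/2}\le\|g_\xi(\phi)-g_0\|_*\le D_+(\delta)+C\|\phi-\chi_G\|_{L^1}^{1/2}.
\]
\end{theorem}

The converse takes the following form for compactly supported test fields. Put $\Om_t=\{x\in\Om:\operatorname{dist}(x,\partial\Om)<t\}$.

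\begin{corollary}\label{c:local}
Assume {\rm(S)} and $n\ge3$.
\begin{enumerate}
\item[\rm(1)] If $\int_\Om T_k:\Psi\,dx\to\int T_0:\Psi\,d\sigma$ for all $\Psi\in C_c(\Om,\R^{n\times n})$, then $\int_\Om\zeta e_k\,dx\to\int\zeta\,d\sigma$ for all $\zeta\in C_c(\Om)$.
\item[\rm(2)] Let $\overline G\subset\Om$. Then $E_k\to P$ if and only if $\langle g_k-g_0,V\rangle\to0$ for all $V\in C^1_c(\Om,\R^n)$ and
\begin{equation}\label{collar}
\liminf_{t\to0}\ \frac1t\limsup_{k\to\infty}\int_{\Om_t}e_k\,dx=0.
\end{equation}
\end{enumerate}
\end{corollary}

The last theorem lists everything that can happen when the energy is bounded. Here $\rightharpoonup$ denotes convergence of measures against $C(\oO)$.

\begin{theorem}[All limits of stresses]\label{t:limits}
Let $\Om\subset\R^n$ be a bounded Lipschitz domain, let $P_\Om(G)<\infty$, and let $\xi_k\searrow0$. Let $M$ and $\beta$ be finite measures on $\oO$, with values in the symmetric matrices and in $\R$. There is a sequence as in {\rm(S)} with
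\begin{equation}\label{Mbeta}
\xi_k\nabla\phi_k\otimes\nabla\phi_k\,dx\rightharpoonup M,\qquad\frac2{\xi_k}W(\phi_k)\,dx\rightharpoonup\beta
\end{equation}
if and only if the matrix-valued measure
\begin{equation}\label{block}
\begin{pmatrix}M&\nu\sigma\\ \nu^T\sigma&\beta\end{pmatrix}
\end{equation}
is positive semidefinite. In that case $e_k\,dx\rightharpoonup\mu:=(\tr M+\beta)/2$ and $T_k\,dx\rightharpoonup\mu I-M$.
\end{theorem}

For example, $M=\nu\otimes\nu\,\sigma$ and $\beta=\sigma+2\,dx$ give the stress $T_0\sigma+I\,dx$ and the energy $\sigma+dx$. Fields in $C^1_c(\Om,\R^n)$ do not see the added constant pressure. Hence \eqref{collar} cannot be weakened to finiteness of its left-hand side.

\section{The Upper Bound for the Force Error}\label{s:upper}

Given $\xi$ and $\phi$, we write
\[
p=-\sqrt\xi\,\nabla\phi,\qquad w=\sqrt{2W(\phi)/\xi},\qquad
\eta=\int_0^{\min\{\phi_+,1\}}\sqrt{2W(t)}\,dt,\qquad\vartheta=\chi_{\{0<\phi<1\}}.
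\]
Then $e=e_\xi(\phi)$ and $T=T_\xi(\phi)$ satisfy
\[
e=\tfrac12(|p|^2+w^2),\qquad T=eI-p\otimes p,\qquad\|T\|_1\le ne,\qquad-\nabla\eta=\vartheta wp .
\]
Also $0\le\eta\le1$ and $|\eta-\chi_G|\le\frac32|\phi-\chi_G|$. Under (S), therefore, $\eta_k\to\chi_G$ in $L^1(\Om)$, and
\begin{equation}\label{etaconv}
-\int_\Om\nabla\eta_k\cdot X\,dx=\int_\Om\eta_k\dv X\,dx\to\int X\cdot\nu\,d\sigma\qquad\forall X\in C^1_c(\Om,\R^n).
\end{equation}
Since $e_k\ge|\nabla\eta_k|$, this gives the usual lower semicontinuity:
\begin{equation}\label{lsc}
\liminf_{k\to\infty}\int_\Om\zeta e_k\,dx\ge\liminf_{k\to\infty}\int_\Om\zeta|\nabla\eta_k|\,dx\ge\int\zeta\,d\sigma\qquad\text{if }0\le\zeta\in C(\oO).
\end{equation}

We shall compare $T$ with a matrix that is linear in $\nabla\eta$. For $q,X\in\R^n$ and $|c|\le e$, put
\[
S(q,X)=(q\cdot X)I-q\otimes X,\qquad\Phi(e,c)=(n-1)(e-c)+\sqrt{e^2-c^2}.
\]
The function $\Phi$ is continuous, concave, and increasing in $e$. Moreover, $\Phi(P+\delta,P)=D_+(\delta)$.

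\begin{lemma}\label{l:matrix}
Let $p,X\in\R^n$, $|X|\le1$, $w\ge0$, and $e=(|p|^2+w^2)/2$. Then
\[
\|eI-p\otimes p-S(wp,X)\|_1\le\Phi(e,wp\cdot X).
\]
\end{lemma}

\begin{proof}
The left side is convex in $X$ and the right side is concave, so we may assume $|X|=1$. Let $c=wp\cdot X$, $z=p-wX$, and $r=e-c=|z|^2/2$. The matrix in question is $rI-p\otimes z$. Take a plane containing $p$ and $z$. The matrix is $r$ times the identity on its orthogonal complement, and acts on the plane as a $2\times2$ matrix $A$ with
\[
A:A=2r^2-2r\,p\cdot z+2r|p|^2,\qquad\det A=r^2-r\,p\cdot z .
\]
Thus $A:A-2\det A=2r|p|^2$ and $A:A+2\det A=2r|p-z|^2=2rw^2$. Consequently,
\begin{align*}
\|A\|_1^2&=A:A+2|\det A|=2r\max\{|p|^2,w^2\}=2r\big(e+\sqrt{e^2-|p|^2w^2}\big)\\
&\le2r\big(e+\sqrt{e^2-c^2}\big)=\big(r+\sqrt{e^2-c^2}\big)^2 .
\end{align*}
The complement contributes $(n-2)r$, and the lemma follows.
\end{proof}

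\begin{lemma}\label{l:upper}
Let $X\in C^1_c(\Om,\R^n)$ with $|X|\le1$. Put $c=\int_\Om\eta\dv X\,dx$ and $c_0=\int X\cdot\nu\,d\sigma$. Then
\[
\|g_\xi(\phi)-g_0\|_*\le\Phi(E_\xi[\phi],c)+\Phi(P,c_0)+2n^2\|\nabla X\|_\infty\|\eta-\chi_G\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:matrix} with $\vartheta X$ in place of $X$, and apply it again with $p=\nu$ and $w=1$. Integrating, and using the Cauchy--Schwarz inequality on $\sqrt{(e-c)(e+c)}$, we get
\begin{equation}\label{L1}
\int_\Om\|T-S(-\nabla\eta,X)\|_1dx\le\Phi(E_\xi[\phi],c),\qquad
\int\|T_0-S(\nu,X)\|_1d\sigma\le\Phi(P,c_0).
\end{equation}
For smooth $V$ we have $S(q,X):\nabla V=q\cdot Y$, where $Y=X\dv V-(\nabla V)X$. The field $Y$ has compact support in $\Om$. The second derivatives of $V$ cancel in its divergence:
\[
\dv Y=\dv X\dv V-\tr(\nabla X\nabla V).
\]
Integration by parts therefore gives
\begin{multline*}
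\int_\Om S(-\nabla\eta,X):\nabla V\,dx-\int S(\nu,X):\nabla V\,d\sigma\\
=\int_\Om(\eta-\chi_G)\big[\dv X\dv V-\tr(\nabla X\nabla V)\big]dx.
\end{multline*}
By mollification this holds for every $C^1$ field $V$. If $V\in\cV$, the bracket is at most $2n^2\|\nabla X\|_\infty$ in absolute value. Together with \eqref{L1}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:CH}]
By \eqref{lsc}, $\delta\ge0$. Clearly $d_{\rm w}\le d_*$, and we may assume $\delta<\infty$. For fixed $X$, Lemma~\ref{l:upper} and \eqref{etaconv} give
\[
d_*\le\Phi(P+\delta,c_0)+\Phi(P,c_0).
\]
By the definition of perimeter, $c_0$ can be taken arbitrarily close to $P$. Hence $d_*\le D_+(\delta)$.
\end{proof}

\section{The Lower Bound for the Force Error}\label{s:lower}

We test the force with a dilation whose normal stretching is reduced on the interface. The first lemma evaluates such a strain, and the second shows that it is nearly a gradient.

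\begin{lemma}\label{l:point}
If $|X|\le1$ and $s\ge0$, then
\[
T:(I-s^2X\otimes X)\ge(n-2-s^2)e-2s\,\nabla\eta\cdot X,\qquad T_0:(I-s^2X\otimes X)\le n-1.
\]
\end{lemma}

\begin{proof}
We have $\tr T=(n-2)e+w^2$. So the first expression equals
\[
(n-2-s^2|X|^2)e+w^2+s^2(p\cdot X)^2,
\]
and $w^2+s^2(p\cdot X)^2\ge2s\vartheta w\,p\cdot X$. The second inequality holds because $T_0$ is a projection of rank $n-1$.
\end{proof}

\begin{lemma}\label{l:XZ}
For each $\lambda>0$ there are $X,Z\in C_c^\infty(\Om,\R^n)$ such that
\[
|X|\le1,\qquad\int(1-X\cdot\nu)\,d\sigma\le\lambda,\qquad\|\nabla Z-X\otimes X\|_\infty\le\lambda.
\]
\end{lemma}

\begin{proof}
By De Giorgi's structure theorem \cite[Section 5.7]{EG}, $\sigma$-almost all of $\partial^*G\cap\Om$ is covered by countably many $C^1$ hypersurfaces to which $\nu$ is normal. Hence there is a compact set $K\subset\partial^*G\cap\Om$, with $\sigma(\Om\setminus K)\le\lambda/4$, that is a finite disjoint union of compact subsets of $C^1$ graphs, on each of which $\nu$ is the upward normal in suitable coordinates. Gluing the defining functions of these graphs with cutoffs, we obtain $u\in C^1(\R^n)$ such that, on $K$, $u=0$ and $\nabla u$ is a positive multiple of $\nu$.

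Choose $0\le\zeta\in C_c(\Om)$ with $\zeta|\nabla u|\le1$, with equality on $K$. Choose $Y\in C^\infty_c(\Om,\R^n)$ with $|Y-\zeta^2\nabla u||\nabla u|\le\lambda/4$ in $\Om$. For $\tau>0$, define
\begin{equation}\label{XZ}
X=\frac{\zeta\nabla u}{\sqrt{1+u^2/\tau^2}},\qquad Z=\tau\arctan(u/\tau)\,Y.
\end{equation}
Then $|X|\le1$ and $X=\nu$ on $K$, so $\int(1-X\cdot\nu)\,d\sigma\le\lambda/2$. Also
\[
\nabla Z-X\otimes X=\frac{(Y-\zeta^2\nabla u)\otimes\nabla u}{1+u^2/\tau^2}+\tau\arctan(u/\tau)\nabla Y,
\]
whose norm is at most $\lambda/2$ when $\tau$ is small. It remains to mollify $X$ and $Z$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:CH}]
If $\delta=\infty$, the field $V=x-x_0$ gives $d_{\rm w}=\infty$, since $\tr T_k\ge(n-2)e_k$. If $\delta=0$, there is nothing to prove. Suppose that $0<\delta<\infty$, and pass to a subsequence with $E_k\to E:=P+\delta$.

Take $X,Z$ from Lemma~\ref{l:XZ} and $s\in[0,1]$, and let $V=x-s^2Z$. Then $\|\nabla V\|_\infty\le1+\lambda$, so $(V-V(x_0))/(1+\lambda)\in\cV$. By Lemma~\ref{l:point},
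\begin{equation}\label{test}
\langle g_0-g_k,V\rangle\ge(n-2-s^2)E_k+2s\int_\Om\eta_k\dv X\,dx-(n-1)P-n\lambda(E_k+P).
\end{equation}
Let $k\to\infty$, using \eqref{etaconv}, and then let $\lambda\to0$. We obtain
\[
d_{\rm w}\ge(n-2-s^2)E+2sP-(n-1)P.
\]
For $s=P/E$ the right side equals $(n-2)E+P^2/E-(n-1)P=D_-(\delta)$.

Finally, $D_-(\delta)>0$ if $n\ge3$ and $\delta>0$. By \eqref{lsc}, $\delta=0$ means $E_k\to P$. This proves the equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Write $E=E_\xi[\phi]$ and $r=\|\eta-\chi_G\|_{L^1}$. Then $0<r\le|\Om|$ and $r\le\frac32\|\phi-\chi_G\|_{L^1}$. Let $u$ be the signed distance to $\partial G$, negative in $G$. Let $0\le\zeta\le1$ be a smooth cutoff, equal to $1$ on $\partial G$ and compactly supported in a tubular neighborhood, contained in $\Om$, on which $u$ is $C^2$.

In Lemma~\ref{l:upper} take $X=\zeta\nabla u$. Then $c_0=P$ and $|c-P|\le Cr$. Thus $\Phi(P,c_0)=0$ and
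\[
\Phi(E,c)\le(n-1)(\delta+Cr)+\sqrt{\delta^2+2P\delta+Cr}\le D_+(\delta)+C\sqrt r .
\]
This proves the upper bound.

For the lower bound we may assume $E>P$. Use \eqref{XZ} with $Y=\zeta^2\nabla u$ and $\tau=\sqrt r$. Then $X=\nu$ on $\partial G$, $\|\nabla X\|_\infty\le C/\tau$, and $\|\nabla Z-X\otimes X\|_\infty\le C\tau$. The computation \eqref{test} with $s=P/E$ gives
\[
(1+C\tau)\|g_\xi(\phi)-g_0\|_*\ge D_-(\delta)-Cr/\tau-C\tau(E+P).
\]
Since $\|g_\xi(\phi)-g_0\|_*\le n(E+P)$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:local}]
(1) It suffices to treat $0\le\zeta\in C^1_c(\Om)$. Take $\Psi=\zeta(I-s^2X\otimes X)$ with $s<1$ and $X$ from Lemma~\ref{l:XZ}. Lemma~\ref{l:point} and \eqref{etaconv} give, after $\lambda\to0$,
\[
\limsup_{k\to\infty}\int_\Om\zeta e_k\,dx\le\frac{n-1-2s}{n-2-s^2}\int\zeta\,d\sigma.
\]
The fraction tends to $1$ as $s\to1$; for $n=3$ it equals $2/(1+s)$. Now use \eqref{lsc}.

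(2) If $E_k\to P$, the forces converge by Theorem~\ref{t:CH}. Moreover, \eqref{lsc} gives $\int_{\Om_t}e_k\,dx\to0$ for small $t$. Conversely, choose $\zeta_t\in C^\infty_c(\Om,[0,1])$ with $\zeta_t=1$ on $\Om\setminus\Om_t$ and $|\nabla\zeta_t|\le C/t$. For $V\in\cV$ and small $t$,
\[
|\langle g_k-g_0,(1-\zeta_t)V\rangle|\le\frac Ct\int_{\Om_t}e_k\,dx,
\]
while $\langle g_k-g_0,\zeta_tV\rangle\to0$. By \eqref{collar}, $d_{\rm w}=0$, and Theorem~\ref{t:CH} applies.
\end{proof}

\section{Optimality and the Limits of Stresses}\label{s:sharp}

The following lemma adds a prescribed stress to a phase field, with control of the force in norm. The added energy concentrates near a fine lattice of $(n-2)$-planes. In $\R^3$ these act as strings under tension. In $\R^2$ they are points, and they exert almost no force.

\begin{lemma}\label{l:string}
Let $\xi>0$ and $\phi\in H^1(\Om)\cap L^\infty(\Om)$. Let $\Pi_1,\dots,\Pi_J$ be orthogonal projections of rank two, and let $0\le a_j\in L^1(\Om)$. Let $\lambda>0$, and let $\varpi$ be continuous and a.e.\ positive in $\Om$. Then there is a Lipschitz function $v$ with $|v|\le\varpi$ such that
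\begin{gather*}
\Big|E_\xi[\phi+v]-E_\xi[\phi]-\sum_j\int_\Om a_j\,dx\Big|\le\lambda,\\
\Big\|g_\xi(\phi+v)-g_\xi(\phi)-\Div\sum_ja_j(I-\Pi_j)\Big\|_*\le\lambda.
\end{gather*}
\end{lemma}

\begin{proof}
By induction we may take $J=1$. By density and \eqref{DivA}, we may take $a=\zeta^2$ with $\zeta\in C^\infty_c(\{\varpi>0\})$. Identify $y=\Pi x$ with a point of $\R^2$. For $R\ge1$ let $r=\exp(-R)/2$, and define $\mathbb Z^2$-periodic functions of $y$ by setting, on $[-\frac12,\frac12]^2$,
\[
u=\frac1{\sqrt{\pi R}}\min\Big\{R,\log_+\frac1{2|y|}\Big\},\qquad
q=\frac1{2\pi R}\big(4\chi_{\{|y|<1/2\}}-r^{-2}\chi_{\{|y|<r\}}\big).
\]
Consider the bounded periodic $n\times n$ matrix field
\[
Q=\tfrac12|\nabla u|^2I-\nabla u\otimes\nabla u+q\Pi.
\]
It is divergence free away from the circles $|y|=r$ and $|y|=1/2$, because there $u$ is harmonic and $q$ is locally constant. Between the circles, $Qy=(4-|y|^{-2})y/(2\pi R)$. Hence $Qy$ is continuous across both circles, and $\dv Q=0$ in the sense of distributions.

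The cell averages of $\frac12|\nabla u|^2$, $\nabla u\otimes\nabla u$, and $q$ are $1$, $\Pi$, and $0$. So $Q$ has average $I-\Pi$. The averages of $|\nabla u|$ and $|q|$ are at most $\sqrt{\pi/R}$ and $1/R$.

Put $v=\xi^{-1/2}L^{-1}\zeta(x)u(Ly)$, and let $L\to\infty$ with $R$ fixed. Then $|v|\le\varpi$ for large $L$, and both $v$ and $\sqrt\xi\nabla v-\zeta(\nabla u)(Ly)$ tend to zero uniformly. Therefore the differences
\[
T_\xi(\phi+v)-T_\xi(\phi)-\zeta^2Q(Ly),\qquad e_\xi(\phi+v)-e_\xi(\phi)-\tfrac12\zeta^2|(\nabla u)(Ly)|^2
\]
are bounded, up to terms that tend to zero in $L^1$, by a dimensional constant times
\[
\sqrt\xi\,|\zeta||\nabla\phi||(\nabla u)(Ly)|+\zeta^2|q(Ly)|.
\]
The integral of this function tends to a limit that is at most $CR^{-1/2}$, with $C$ independent of $R$. Also $\frac12\int\zeta^2|(\nabla u)(Ly)|^2dx\to\int\zeta^2dx$.

Finally, $Q_L:=Q(Ly)-(I-\Pi)$ is divergence free, so
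\[
\langle\Div(\zeta^2Q_L),V\rangle=\int_\Om(Q_L\nabla\zeta^2)\cdot V\,dx.
\]
This tends to zero uniformly on $\cV$, since $Q_L\to0$ weakly-$*$ in $L^\infty$ and $\cV$ is precompact in $C(\oO,\R^n)$. We conclude by choosing first $R$ and then $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We change the width of the interface by a factor $b$, and supply the remaining energy by Lemma~\ref{l:string}. Put
\[
\kappa=1+\delta/P,\qquad b=d/P+(n-1)-(n-2)\kappa,\qquad\kappa_b=\tfrac12(b+1/b).
\]
The hypothesis on $d$ says that $1/\kappa\le b\le\kappa+\sqrt{\kappa^2-1}$, and that $b\ge1$ if $n=2$. In particular, $1\le\kappa_b\le\kappa$.

By \cite{Mod,St}, there are $\phi^0_k\in H^1(\Om)$ with $0\le\phi_k^0\le1$, $\phi^0_k\to\chi_G$ in $L^1$, and $E_{b\xi_k}[\phi^0_k]\to P$. Theorem~\ref{t:CH} gives
\begin{equation}\label{base}
\|g_{b\xi_k}(\phi_k^0)-g_0\|_*\to0.
\end{equation}
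Form $p_k,w_k,\eta_k$ from $\phi^0_k$ with the parameter $b\xi_k$. By \eqref{lsc},
\[
\int_\Om(|p_k|-w_k)^2dx=2E_{b\xi_k}[\phi^0_k]-2\int_\Om|\nabla\eta_k|\,dx\to0.
\]
Hence $w_k^2-|p_k|^2\to0$ in $L^1$ and $\int|p_k|^2dx\to P$. Write $p_k=|p_k|\nu_k$ with $|\nu_k|=1$, and let $N_k=\nu_k\otimes\nu_k$. Since $e_{\xi_k}(\phi_k^0)=\frac12(|p_k|^2/b+bw_k^2)$, we have $E_{\xi_k}[\phi_k^0]\to\kappa_bP$. Up to an error tending to zero in $L^1$, we also have
\[
T_{\xi_k}(\phi^0_k)-T_{b\xi_k}(\phi^0_k)=|p_k|^2\big[(\kappa_b-1)(I-N_k)+(\kappa_b-1/b)N_k\big].
\]

We now add the energy density $a=(\kappa-\kappa_b)|p_k|^2$. For $n=2$ we use $\Pi=I$, which adds no stress. For $n\ge3$, note that the average of $I-\Pi$ over the coordinate planes of an orthonormal basis of $\nu_k^\perp$ is
\[
N_k+\frac{n-3}{n-1}(I-N_k).
\]
We approximate $\nu_k$ uniformly by measurable unit fields with finitely many values. Lemma~\ref{l:string} then adds $a$ times this matrix to the stress, up to an arbitrarily small error in the force.

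In both cases we obtain $\phi_k$ with $|\phi_k-\phi_k^0|\le1/k$, $E_k\to\kappa P=P+\delta$, and, by \eqref{base},
\[
\|g_k-g_0-\Div A_k\|_*\to0,\qquad A_k=|p_k|^2\big[t_1(I-N_k)+t_2N_k\big].
\]
Here
\[
(t_1,t_2)=\begin{cases}\big(\kappa_b-1,\ \tfrac12(b-1/b)\big)&\text{if }n=2,\\[2pt]
\big(\kappa_b-1+\frac{n-3}{n-1}(\kappa-\kappa_b),\ \kappa-1/b\big)&\text{if }n\ge3.\end{cases}
\]
Both numbers are nonnegative, and $(n-1)t_1+t_2=b+(n-2)\kappa-(n-1)=d/P$. By the equality case of \eqref{DivA},
\[
\|\Div A_k\|_*=\langle\Div A_k,x_0-x\rangle\to d.
\]
Thus $\|g_k-g_0\|_*\to d$ and $d_{\rm w}=d$.
\end{proof}

\begin{remark}\label{r:holder}\rm
Energy convergence does not imply convergence in the dual of any H\"older space. Let $G$ be smooth with $\overline G\subset\Om$, and let $\phi_k^0\to\chi_G$ be bounded with $E_{\xi_k}[\phi_k^0]\to P$. Fix $0\ne\zeta\in C_c^\infty(\Om)$ and a unit vector $\omega$, and put
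\[
\phi_k=\phi_k^0+\frac{\zeta\sin(L\omega\cdot x)}{k\sqrt{\xi_k}\,L},\qquad V_L=\frac{\log L}L\sin(2L\omega\cdot x)\,\omega .
\]
For fixed $k$ and $L\to\infty$, the energy changes by $\int\zeta^2dx/(4k^2)+o(1)$, while
\[
\int_\Om(\omega\cdot T_k\omega)\cos(2L\omega\cdot x)\,dx\to-\frac1{8k^2}\int_\Om\zeta^2dx .
\]
Since $g_0$ is a measure, $\langle g_0,V_L\rangle\to0$. So, if $L=L_k$ grows fast enough, then $E_k\to P$ and $\langle g_k-g_0,V_{L_k}\rangle\to\infty$. Yet $V_{L_k}\to0$ in $C^{0,\gamma}$ for every $\gamma<1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:limits}]
The last assertion is immediate from \eqref{Mbeta}. Suppose that \eqref{Mbeta} holds. The matrices
\[
\begin{pmatrix}p_k\otimes p_k&\vartheta_kw_kp_k\\ \vartheta_kw_kp_k^T&w_k^2\end{pmatrix}
\]
are positive semidefinite and bounded in $L^1$. By \eqref{etaconv} they converge to \eqref{block} as measures in $\Om$. On $\partial\Om$ the measure \eqref{block} is block diagonal, and $M,\beta\ge0$. This proves necessity.

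For sufficiency, call $(G,M,\beta)$ \emph{realizable} if \eqref{Mbeta} holds for some $\phi_k\in H^1(\Om)\cap L^\infty(\Om)$ tending to $\chi_G$ in $L^1$. Weak convergence of positive semidefinite measures on $\oO$ is metrizable. Hence, by a diagonal argument, limits of realizable triples are realizable.

\emph{Step 1.} Let $G=D\cap\Om$, where $D$ is bounded, open, and smooth, with $\cH^{n-1}(\partial D\cap\partial\Om)=0$. Let $u$ be the signed distance to $\partial D$, positive in $D$. Let $b,v\in C^\infty(\R^n)$ with $b>0$. The function $\theta(t)=1/(1+\exp(-6t))$ satisfies $\theta'=\sqrt{2W(\theta)}$ and $\int_\R(\theta')^2dt=1$. Integration in normal coordinates shows that $\phi_k=\theta(u/(b\xi_k))$ realizes $(G,b^{-1}\nu\otimes\nu\,\sigma,b\sigma)$, and that $\|w_k\|_{L^1}=O(\sqrt{\xi_k})$.

Adding $\sqrt{\xi_k}\,v$ to $\phi_k$ changes $p_k$ by $O(\xi_k)$, and replaces $w_k$ by
\[
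|w_k+6v(1-2\phi_k)-6\sqrt{\xi_k}\,v^2|.
\]
This adds $36v^2dx$ to $\beta$ and leaves $M$ unchanged.

Next, let $\zeta\in C^\infty_c(\Om)$ and $|\omega|=1$. Given any realizing sequence, add the function $\sqrt{2/\xi_k}\,L^{-1}\zeta\sin(L\omega\cdot x)$ to its $k$th term. For fixed $k$ and $L\to\infty$, the perturbation tends to zero uniformly, and $p_k\otimes p_k$ changes by a term that tends weakly to $\zeta^2\omega\otimes\omega$. A diagonal choice of $L$ therefore adds $\zeta^2\omega\otimes\omega\,dx$ to $M$ and leaves $\beta$ unchanged.

Finite sums of such measures are weakly dense among the positive semidefinite measures on $\oO$. The measures $36v^2dx$ are weakly dense among the nonnegative ones. Therefore
\begin{equation}\label{triple}
\big(G,\ b^{-1}\nu\otimes\nu\,\sigma+M',\ b\sigma+\beta'\big)
\end{equation}
is realizable for all $M'\ge0$ and $\beta'\ge0$.

\emph{Step 2.} Any $G$ of finite perimeter is an $L^1$ limit of sets as in Step 1, with convergence of the perimeters \cite{Mod,St}. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, the corresponding measures $b\sigma$ and $b^{-1}\nu\otimes\nu\,\sigma$ then converge. So \eqref{triple} is realizable for every $G$ and every smooth $b>0$. By truncating and approximating $b$, we extend this to all $b>0$ with $b,b^{-1}\in L^1(\sigma)$.

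\emph{Step 3.} Let \eqref{block} be positive semidefinite. Let $m$ and $b$ be the densities of $M$ and $\beta$ with respect to $\sigma$. The absolutely continuous and singular parts of \eqref{block} are both positive semidefinite. Taking the Schur complement, we find $b>0$ and $m\ge b^{-1}\nu\otimes\nu$ $\sigma$-a.e. Hence $b,b^{-1}\in L^1(\sigma)$, and $(G,M,\beta)$ has the form \eqref{triple}.
\end{proof}

\section{Force Convergence for the Solvation Functional}\label{s:solv}

We use two facts from \cite[Theorems 3.1 and 3.2, Lemma 4.2]{DLL}, valid under (A1)--(A4).
\begin{enumerate}
\item[(F1)] If $\phi_k$ is bounded in $L^4$ and $\phi_k\to\phi$ in $L^1$, then $\psi_{\phi_k}$ is bounded in $L^\infty$, $\psi_{\phi_k}\to\psi_\phi$ in $H^1$, and $F_{\rm ele}[\phi_k]\to F_{\rm ele}[\phi]$.
\item[(F2)] $F_\xi[\phi]\ge\frac{\gamma_0}2E_\xi[\phi]-C$ for all $\phi\in H^1(\Om)$ and $0<\xi\le\xi_1$.
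\end{enumerate}
Put $h_k=(\phi_k-1)^2$, $h=\chi_{\Om\setminus G}$, and $m_k=\int_\Om(h_k-h)U\,dx$.

\begin{lemma}\label{l:bulk}
In the setting of Theorem~\ref{t:solv}, suppose that $\sup_kE_k<\infty$. Then the volume and electrostatic forces converge in norm, and the van der Waals forces converge as in Theorem~\ref{t:solv}{\rm(1)}. Moreover,
\begin{equation}\label{split}
F_{\xi_k}[\phi_k]-F_0[\chi_G]=\gamma_0(E_k-P)+\rho_0m_k+o(1),\qquad\liminf_{k\to\infty}m_k\ge0 .
\end{equation}
Under {\rm(A5)} we also have
\begin{equation}\label{vdW}
(\alpha_1-3)\rho_0m_k+o(1)\le\langle f^k_{\rm vdW}-f^0_{\rm vdW},x\rangle\le\|f^k_{\rm vdW}-f^0_{\rm vdW}\|_*\le(\alpha_2+3)\rho_0m_k+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The energy bound makes $\phi_k$ bounded in $L^4$. Hence $\phi_k\to\chi_G$ in $L^2$ and $h_k\to h$ in $L^1$. By (F1), $\nabla\psi_{\phi_k}$ converges in $L^2$, while $\ve(\phi_k)$ and $B(\psi_{\phi_k})$ converge boundedly in measure. So $\phi_k^2$, $T_{\rm ele}(\phi_k)$, and $\rho\nabla\psi_{\phi_k}$ converge in $L^1$. This gives the two norm convergences and the identity in \eqref{split}. If $V\in\cV$ is constant on each $B_r(x_i)$, then $|K_V|\le C(r)$ in $\Om$. This gives the assertion on the van der Waals forces.

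Since $(h_k-h)_-\le h$ and $hU_+$ is integrable, dominated convergence yields
\[
\int_\Om(h_k-h)_-(1+U_+)\,dx\to0.
\]
As $U_-$ is bounded, $m_k=\int_\Om(h_k-h)_+U_+\,dx+o(1)$. In particular, $\liminf_km_k\ge0$. Under (A5), we have in $\Om$
\[
|K_V|\le(\alpha_2+3)U_++C\quad\text{for }V\in\cV,\qquad-K_V\ge(\alpha_1-3)U_+-C\quad\text{for }V=x.
\]
These inequalities give \eqref{vdW}, because $K_V$ is unchanged when a constant is added to $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:solv}]
(1) By (F2), $E_k$ is bounded. Then \eqref{split} and \eqref{lsc} force $E_k\to P$ and $m_k\to0$. The conclusion follows from Theorem~\ref{t:CH} and Lemma~\ref{l:bulk}.

(2) If $E_k$ is unbounded, then $\Delta=\infty$ by (F2), and $\limsup_k\mathcal E_k=\infty$ by Theorem~\ref{t:CH}. Assume therefore that $E_k$ is bounded. Consider any subsequence along which $\gamma_0(E_k-P)\to\Delta_1$ and $\rho_0m_k\to\Delta_2\in[0,\infty]$. By \eqref{split}, $\Delta_1+\Delta_2\le\Delta$, with equality for some such subsequence. Along the subsequence, Theorem~\ref{t:CH} with $n=3$ and Lemma~\ref{l:bulk} give
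\[
\frac{\Delta_1^2}{\gamma_0P+\Delta_1}+(\alpha_1-3)\Delta_2\le\limsup_{k\to\infty}\mathcal E_k\le2\Delta_1+\sqrt{\Delta_1^2+2\gamma_0P\Delta_1}+(\alpha_2+3)\Delta_2.
\]
The function $t\mapsto t^2/(\gamma_0P+t)$ is $1$-Lipschitz on $[0,\infty)$, so \eqref{solvbound} follows.

The upper bound shows that (a) implies (b), and (b) clearly implies (c). Assume (c). Theorem~\ref{t:CH} gives $E_k\to P$. Then \eqref{vdW} gives $m_k\to0$, and \eqref{split} gives (a).
\end{proof}

For the next remark and the counterexample, let $G$ be a smooth open set containing the atoms, with $\overline G\subset\Om$. The proof of \cite[Theorem 2.1]{DLL} provides, for any sequence of parameters tending to zero, a recovery sequence $0\le\phi_k^0\le1$ that equals $1$ in a fixed neighborhood of the atoms. In Lemma~\ref{l:string} we shall take
\begin{equation}\label{varpi}
\varpi=\frac1{k(1+U_+)}.
\end{equation}
For a uniformly bounded sequence, such a perturbation changes the van der Waals energy by $O(1/k)$. Under (A5), it also changes the van der Waals force by $O(1/k)$ in norm.

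\begin{remark}\rm
With these choices, the sequences of Theorem~\ref{t:sharp} satisfy $m_k\to0$. So, under (A5), $\lim_k\mathcal E_k$ can take every value from $\Delta^2/(\gamma_0P+\Delta)$ to $2\Delta+\sqrt{\Delta^2+2\gamma_0P\Delta}$. For Lennard-Jones potentials, the lower bound in \eqref{solvbound} is therefore attained. The upper bound is optimal up to the coefficient of its linear term.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:total}]
(1) By (F2) and Lemma~\ref{l:bulk}, the total force converges on a field that is constant near each atom if and only if $g_k$ does. Passing to subsequences, we may assume $e_k\,dx\rightharpoonup\mu$ and $T_k\,dx\rightharpoonup T_\infty$ on $\oO$. By \eqref{lsc}, $\mu\ge\sigma$. The stated condition on $e_k$ then means that $\mu=\sigma$ on $A=\oO\setminus\{x_1,\dots,x_N\}$.

Suppose that this condition holds, and let $V$ be constant on each $B_{2r}(x_i)$. We may choose $r$ so that $\sigma$ does not charge the spheres $\partial B_r(x_i)$. The energies in $\Om'=\Om\setminus\bigcup_i\overline{B_r(x_i)}$ then converge to $P_{\Om'}(G)$. Theorem~\ref{t:CH}, applied in $\Om'$, gives $\langle g_k-g_0,V\rangle\to0$.

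Conversely, suppose that the forces converge on these fields. Take $\zeta\in C_c^\infty(\R^3)$ equal to $1$ near $0$. For any $C^1$ field $V$ and small $r$, the field
\[
V_r=V-\sum_i\zeta\Big(\frac{x-x_i}r\Big)(V-V(x_i))
\]
is constant near each atom. As $r\to0$, $\nabla V_r\to\chi_A\nabla V$ pointwise and boundedly on $\oO$. Since $\sigma$ does not charge points,
\[
\int_A\nabla V:dT_\infty=\int T_0:\nabla V\,d\sigma .
\]
Take $V=x-s^2Z$, with $s<1$ and $X,Z$ from Lemma~\ref{l:XZ}. In the limit, Lemma~\ref{l:point} becomes the inequality of measures
\[
(I-s^2X\otimes X):T_\infty\ge(1-s^2)\mu+2sX\cdot\nu\,\sigma .
\]
Integrating over $A$, we obtain
\[
2P\ge(1-s^2)\mu(A)+2s(P-\lambda)-3\lambda(\mu(A)+P).
\]
Letting $\lambda\to0$ gives $\mu(A)\le2P/(1+s)$. Letting $s\to1$ gives $\mu(A)\le P$, and so $\mu=\sigma$ on $A$.

(2) We place a little solvent very close to the atom and cancel its force by an added stress. Let $x_1=0$ and write $U=U(|x|)$, so that $t^{12}U(t)\to c>0$ as $t\to0$. Let $\phi_k^0$ be the recovery sequence above, equal to $1$ on $B_{r_0}(0)$. Choose $\zeta\in C^\infty_c(B_{r_0}(0),[0,1])$ equal to $1$ near $0$. Choose a smooth nondecreasing function $v$ with $v=0$ on $(-\infty,1]$ and $v=1$ on $[2,\infty)$. With $r=\xi_k$, put
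\[
b_k=r^{9/2}v(|x|/r)\zeta(x),\qquad\phi^1_k=\phi_k^0-b_k.
\]
Then $E_{\xi_k}[\phi_k^1]\to P$ and $(\phi_k^1-1)^2=(\phi_k^0-1)^2+b_k^2$. Moreover,
\[
\int_\Om b_k^2U\,dx\to m:=c\int_{\R^3}v(|y|)^2|y|^{-12}dy\in(0,\infty).
\]
For large $k$, the smooth function
\[
\pi_k(x)=\rho_0r^9\int_{|x|}^\infty U(t)\,\frac d{dt}\big[v(t/r)^2\big]\,dt
\]
vanishes outside $B_{2r}(0)$ and satisfies $0\le\pi_k\le Cr^{-3}$. We have $K_V=\dv\big(U(V-V(0))\big)$ and $\rho_0U\nabla b_k^2=-\nabla\pi_k+O(r^9)$. Two integrations by parts give, uniformly for $V\in\cV$,
\begin{align*}
\langle f_{\rm vdW}(\phi_k^1)-f_{\rm vdW}(\phi_k^0),V\rangle
&=\rho_0\int_\Om U\nabla b_k^2\cdot(V-V(0))\,dx\\
&=-\langle\Div(\pi_kI),V\rangle+O(r^9).
\end{align*}

Apply Lemma~\ref{l:string} to $\phi_k^1$ with the three coordinate planes, $a_j=\pi_k/\gamma_0$, $\lambda=1/k$, and \eqref{varpi}. Call the result $\phi_k$. Since $\sum_j(I-\Pi_j)=I$, the surface force changes by $\Div(\pi_kI)+o(1)$ in norm. This cancels the change in the van der Waals force. Before these changes, $\gamma_0g_{\xi_k}(\phi_k^1)\to f^0_{\rm sur}$ in norm by Theorem~\ref{t:CH}, and $f_{\rm vdW}(\phi^0_k)\to f^0_{\rm vdW}$ in norm by Theorem~\ref{t:solv}.

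The energies $E_k$ are bounded, because $\int\pi_k\,dx\le C$. So the volume and electrostatic forces converge in norm by Lemma~\ref{l:bulk}, and $\|f^k-f^0\|_*\to0$. On the other hand, $m_k\to m$. By \eqref{split}, the free energies are bounded and
\[
\liminf_{k\to\infty}F_{\xi_k}[\phi_k]\ge F_0[\chi_G]+\rho_0m>F_0[\chi_G].\qedhere
\]
\end{proof}

\end{document}
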